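\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Mb}{\bar{M}_5}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{\bf RS model with a small curvature: unitary graviton exchange and
the radiative line shape of the KK tower in $\mathbf{e^+e^-}$
annihilation into leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Lepton pair production is studied in the Randall-Sundrum (RS) model
with a small curvature $\kappa$. The standard amplitude, a sum of
Breit-Wigner terms over Kaluza-Klein (KK) gravitons, is shown to
violate partial-wave unitarity. Mixing of the KK modes restores
unitarity and makes the cross sections linear in the amplitude. The
initial-state radiation is then integrated analytically for the whole
tower. The line shape is a polylogarithm of non-integer order, with an
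error of order $\kappa/\sqrt{s}$ up to a logarithm. It gives a sharp
lower bound on the dimuon signal which holds wherever the collision
energy falls among the resonances. At $\sqrt{s}=1$ TeV and
$\kappa\leqslant 1$ GeV, the signal from narrow resonances never drops
below about 40\% of its mean. For a 5-dimensional gravity scale of 10
TeV, this is almost four orders of magnitude above the typical rate
given by the fixed-energy formula.
\end{abstract}

\section{Graviton tower in the RS model with a small curvature}
\label{sec:model}

In the RS model~\cite{RS} gravity lives in a slice of AdS$_5$,
\begin{equation}
ds^2 = e^{2\kappa(\pi r-|y|)}\,\eta_{\mu\nu}\,dx^\mu dx^\nu + dy^2 \;,
\end{equation}
and the Standard Model (SM) is confined to the brane at $y=\pi r$.
Giudice, Plehn and Strumia~\cite{GPS} proposed to take $\kappa$ far
below the reduced 5-dimensional Planck mass $\Mb$. The massive
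gravitons then form a dense tower with a universal coupling,
\begin{equation}\label{model}
m_n = x_n\kappa \;, \qquad
\mathcal{L} = -\frac{1}{\Lambda_\pi}\,T^{\mu\nu}\sum_{n=1}^\infty
G^{(n)}_{\mu\nu} \;, \qquad
\Lambda_\pi^2=\frac{\Mb^3}{\kappa} \;,
\end{equation}
where $J_1(x_n)=0$. The level spacing tends to $\pi\kappa$. The zero
mode has a Planck-suppressed coupling and will be dropped. With the SM
masses neglected, the width into SM particles is (see~\cite{FGGLS})
\begin{equation}\label{width}
\Gamma_n=\eta\,\frac{m_n^3}{\Lambda_\pi^2} \;, \qquad
\eta=\frac{283}{960\pi}\simeq 0.094 \;.
\end{equation}

Graviton exchange in the $s$-channel has the form
$-\mathcal{S}(s)\,T_{\mu\nu}T^{\mu\nu}$ for massless leptons. We write
\begin{equation}\label{defF}
\mathcal{S}(s)=-\frac{F(s)}{2\Mb^3\sqrt{s}} \;, \qquad
\varepsilon=\frac{\eta}{2}\Big(\frac{\sqrt{s}}{\Mb}\Big)^3 , \qquad
\delta=\frac{\kappa}{\sqrt{s}}\ll 1 \;.
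\end{equation}
Kisselev~\cite{K05} summed the Breit-Wigner (BW) propagators of all KK
modes and found
\begin{equation}\label{BW}
F_{\mathrm{BW}}=\tan(A+i\varepsilon) \;, \qquad
A\simeq\frac{\sqrt{s}}{\kappa}+\frac{\pi}{4} \;.
\end{equation}
In Ref.~\cite{K06} he applied it to $e^+e^-\to e^+e^-,\,\mu^+\mu^-$ at
1 TeV. The signal turned out to change violently with $\kappa$, and the
continuum approximation $F=i$ was argued to hold for
$\sqrt{s}\gtrsim 3\Mb$. Energy smearing was examined numerically.
Franceschini et al.~\cite{FGGLS} averaged \eqref{BW} over one period of
$A$,
\begin{equation}\label{BWav}
\overline{|F_{\mathrm{BW}}|^2}=1+\frac{4}{e^{4\varepsilon}-1} \;,
\end{equation}
and identified the leading term $1/\varepsilon$ with real graviton
production. Later studies cover muon colliders~\cite{IK}, associated
production~\cite{IJ}, and resonance searches for the full tower at the
LHC~\cite{GMS}.

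Two things are missing from \eqref{BW} and \eqref{BWav}. First, all KK
modes decay into the same states, so they mix. A BW sum ignores this, as
was remarked in Ref.~\cite{GLP}. Second, Eq.~\eqref{BW} assumes a sharp
collision energy, while Eq.~\eqref{BWav} assumes a smooth energy
distribution that is broad compared with the spacing. The spectrum
produced by initial-state radiation (ISR) is neither: it is singular at
the nominal energy and has a tail over hundreds of resonances. ISR has
been treated analytically for a single resonance~\cite{KF,Cahn}, and
numerically for the widely separated gravitons of the large curvature
model~\cite{GRR}.

Both effects are included below. The principal results, which we have
not found in the literature, are the line shape~\eqref{main} with its
error estimate and the lower bound~\eqref{floor}. In addition,
Eq.~\eqref{mean} replaces Eq.~\eqref{BWav}.

\section{Unitary amplitude for virtual KK gravitons}
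\label{sec:amplitude}

Let $i$ and $f$ label two-particle helicity states of the SM. Their
couplings to a spin-2 field factorize, so the exchange amplitude is
$-\mathcal{S}\,\tau_f\tau_i\,d^{\,2}_{\lambda_i\lambda_f}(\theta)$ with
real $\tau_i$. The same couplings determine the width~\eqref{width},
which gives $\sum_f\tau_f^2=80\pi\eta s^2$. The $J=2$ partial-wave
matrix $-\mathcal{S}\tau_f\tau_i/(80\pi)$ thus has a single nonzero
eigenvalue, $-\eta s^2\mathcal{S}=\varepsilon F$. Unitarity requires
\begin{equation}\label{unit}
\IM F\geqslant\varepsilon|F|^2 \;,
\end{equation}
with equality if only SM channels are open.

\emph{The amplitude \eqref{BW} does not obey this condition.} On each
resonance $F_{\mathrm{BW}}=i\coth\varepsilon$, so that
$\varepsilon|F_{\mathrm{BW}}|>1$. Since
$|F_{\mathrm{BW}}|\geqslant\tanh\varepsilon$, the violation occurs at
every energy once $\varepsilon>1.2$. This covers the whole region
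$\sqrt{s}\geqslant 3\Mb$. Even at small $\varepsilon$, the ratio of the
two sides of \eqref{unit} tends to $1/\sin^2\!A$ rather than to unity.

To repair it, we start from the tree-level sum. The Bessel sum
$\sum_n(x_n^2-z^2)^{-1}=J_2(z)/[2zJ_1(z)]$, which was used in
Ref.~\cite{K05}, gives
\begin{equation}\label{S0}
\mathcal{S}_0=\frac{1}{\Lambda_\pi^2}\sum_{n=1}^\infty\frac{1}{s-m_n^2}
=-\frac{\tan A}{2\Mb^3\sqrt{s}} \;, \qquad
\tan A\equiv\frac{J_2(z)}{J_1(z)} \;, \quad z=\frac{\sqrt{s}}{\kappa}\;.
\end{equation}
From now on $A$ is the continuous phase defined by \eqref{S0}. It agrees
with \eqref{BW} up to $\mathrm{O}(\delta)$. The relations
$J_1'=J_1/z-J_2$ and $J_2'=J_1-2J_2/z$ imply
\begin{equation}\label{phase}
\frac{dA}{dz}=1-\frac{3}{2z}\sin 2A \;.
\end{equation}

A loop of brane fields turns any mode $n$ into any mode $n'$. The
external currents are conserved and traceless, so only the spin-2 part
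of the loop contributes. By \eqref{model} it does not depend on $n$ or
$n'$, and we denote it by $\Sigma(s)/\Lambda_\pi^2$. Eq.~\eqref{width}
fixes its absorptive part, $\IM\Sigma=-\eta s^2$. Hence
\begin{equation}\label{Sigma}
\Sigma(s)=\frac{\eta}{\pi}\,s^2\ln\Big(\frac{-s-i0}{\mu^2}\Big) \;,
\end{equation}
where $\mu$ parametrizes the curvature-squared counterterm. As in
\eqref{model}, no Einstein term is added on the brane. The BW sum keeps
only the diagonal of this self-energy matrix. With all entries kept, the
KK indices are summed independently on each side of a loop, and
\begin{equation}\label{Dyson}
\mathcal{S}=\mathcal{S}_0+\mathcal{S}_0\Sigma\mathcal{S}_0+\ldots
=\frac{\mathcal{S}_0}{1-\Sigma\mathcal{S}_0} \;.
\end{equation}
Such a resummation of a brane-to-brane propagator is familiar from
induced gravity~\cite{DGP} and from linear dilaton models~\cite{MQ}. In
the notation \eqref{defF} it reads
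\begin{equation}\label{F}
F=\frac{1}{\cot A-i\omega} \;, \qquad
\omega=\varepsilon\Big(1+\frac{i}{\pi}\ln\frac{s}{\mu^2}\Big) \;.
\end{equation}
Since $\IM(1/F)=-\varepsilon$, we have at all energies
\begin{equation}\label{optical}
|F|^2=\frac{\IM F}{\varepsilon} \;.
\end{equation}

Eq.~\eqref{Dyson} is the leading term of the expansion in the inverse
number of brane species at fixed $\varepsilon$. It leaves out decays
into bulk modes. Lee, Randall and Riojas~\cite{LRR} have shown that the
total width into two lighter gravitons scales as $\kappa
m_n^2/\Lambda_\pi^2$, which supports the earlier RS
calculation~\cite{GV}. The same scaling is derived in Appendix~C for the
emission of a massless radion. These decays therefore change the SM
branching ratios by $\mathrm{O}(\delta)$, and we neglect them.

Substituting $\cot A=i(e^{2iA}+1)/(e^{2iA}-1)$ in \eqref{F}, one finds
\begin{equation}\label{Fq}
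F=\bar F+\frac{2i}{1-\omega^2}\,\frac{q}{1-q} \;, \qquad
\bar F=\frac{i}{1+\omega} \;, \qquad
q=-\frac{1-\omega}{1+\omega}\,e^{2iA} \;.
\end{equation}
Here $|q|<1$, and the singularity at $\omega=1$ is removable. All
positive powers of $q$ vanish on averaging over $A$ at fixed $\omega$.
Thus $\bar F$ is the mean amplitude, and \eqref{optical} gives
\begin{equation}\label{mean}
\overline{|F|^2}=\frac{1+\varepsilon}{\varepsilon\,|1+\omega|^2}
=\Big(1+\frac{1}{\varepsilon}\Big)|\bar F|^2
\leqslant\frac{1}{\varepsilon(1+\varepsilon)} \;.
\end{equation}
The upper bound does not depend on $\mu$. Eqs.~\eqref{mean} and
\eqref{BWav} share the terms $1/\varepsilon-1$, so mixing has a small
numerical effect on the mean at $\sqrt{s}\lesssim\Mb$. At
$\sqrt{s}=3\Mb$, however, Eq.~\eqref{BWav} gives $1.03$, whereas
\eqref{mean} allows at most $0.35$.

The poles lie at $q=1$. With $\omega$ held fixed and $dA/dz\simeq1$,
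their widths are $\kappa\ln|(1+\omega)/(1-\omega)|$. This reproduces
$\Gamma_n=2\kappa\varepsilon$ at small $\varepsilon$, but falls to zero
at large $\varepsilon$. So, within the approximation \eqref{Dyson},
\emph{the resonances become narrow again instead of merging into a
continuum}. The same mechanism is known in nuclear physics as the
Moldauer-Simonius relation and resonance trapping~\cite{nuclear}.
Eq.~\eqref{mean} is the analog of the division into shape-elastic and
compound-elastic scattering.

\section{Gravity effects in $\mathbf{e^+e^-}$ annihilation with
initial-state radiation}
\label{sec:ISR}

Consider $e^+e^-\to l^+l^-$ with unpolarized beams far above the $Z$
pole, and let $c=\cos\theta$. The gauge exchanges enter through
\begin{equation}
G_{ij}(s)=1+\frac{g_ig_j\,s}{s-M_Z^2} \;, \qquad
g_L=\frac{s_W^2-1/2}{s_Wc_W} \;, \qquad g_R=\frac{s_W}{c_W} \;.
\end{equation}
For a lepton pair of definite helicities $\tau=s/2$, and the $s$-channel
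amplitude is
$-2e^2G_{ij}\,d^{\,1}_{1,\pm1}-(s^2/4)\,\mathcal{S}\,d^{\,2}_{1,\pm1}$.
Here $d^{\,1}_{1,\pm1}=(1\pm c)/2$ and
$d^{\,2}_{1,\pm1}=(1\pm c)(2c\mp1)/2$. The $t$-channel terms follow by
crossing. With $\chi=1$ for $l=e$ and $\chi=0$ for $l=\mu$, we get
\begin{align}
\mathcal{M}_{ii}&=2u\Big[V_{ii}+\frac{s+4t}{8}\,\mathcal{S}(s)\Big] \;,
\qquad i=L,R \;, \nonumber\\
\mathcal{M}_{LR}&=2t\Big[V_{LR}+\frac{3s+4t}{8}\,\mathcal{S}(s)\Big]\;,
\label{helicity}\\
\mathcal{M}_{t}&=2s\chi\Big[\frac{e^2G_{LR}(t)}{t}
+\frac{3t+4s}{8}\,\mathcal{S}(t)\Big] \;, \nonumber
\end{align}
where
\begin{equation}
V_{ii}=\frac{e^2G_{ii}(s)}{s}+\chi\Big[\frac{e^2G_{ii}(t)}{t}
+\frac{t+4s}{8}\,\mathcal{S}(t)\Big] \;, \qquad
V_{LR}=\frac{e^2G_{LR}(s)}{s} \;.
\end{equation}
The function $\mathcal{S}(t)$ is real and smooth. For
$\kappa^2\ll-t\ll\Mb^2$ it reduces to the known value
$-1/(2\Mb^3\sqrt{-t})$~\cite{GPS,K05}.

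The cross section $d\sigma/dc$ equals
$|\mathcal{M}_{LL}|^2+|\mathcal{M}_{RR}|^2+2|\mathcal{M}_{LR}|^2
+2|\mathcal{M}_t|^2$ divided by $128\pi s$. Eliminating $|F|^2$ by
\eqref{optical}, we obtain
\begin{align}\label{dsigma}
\frac{d\sigma}{dc}=\frac{d\sigma}{dc}\bigg|_{F=0}
&-\frac{u^2(s+4t)(V_{LL}+V_{RR})+2t^2(3s+4t)V_{LR}}
{256\pi\,\Mb^3\,s^{3/2}}\;\RE F \nonumber\\
&+\frac{\sqrt{s}\,(1-3c^2+4c^4)}{4096\pi\eta\,\Mb^3}\;\IM F \;.
\end{align}
Thus, \emph{both the Bhabha and the dimuon cross sections are linear in
$F$}. For muons the $\RE F$ term integrates to zero over $c$, and the
excess over the SM is
\begin{equation}\label{total}
\Delta\sigma=\sigma_0\,\IM F \;, \qquad
\sigma_0=\frac{3\sqrt{s}}{2264\,\Mb^3}
=516\ \mathrm{fb}\;\frac{\sqrt{s}}{\mathrm{TeV}}
\Big(\frac{\mathrm{TeV}}{\Mb}\Big)^3 .
\end{equation}

We include ISR in the leading logarithmic approximation with
exponentiated soft photons~\cite{KF},
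\begin{equation}\label{radiator}
d\sigma_{\mathrm{obs}}(s)=\int_0^X\!dx\,\beta x^{\beta-1}
\Big(1+\frac{3\beta}{4}-x+\frac{x^2}{2}\Big)\,d\sigma\big(s(1-x)\big)\;,
\end{equation}
where $\beta=(2\alpha/\pi)[\ln(s/m_e^2)-1]$. The upper limit $X$ is set
by the cut on the mass of the lepton pair, and $\theta$ is measured in
the rest frame of the pair. Other SM radiative corrections, including
final-state radiation and its interference with ISR, are omitted. By
\eqref{dsigma}, every resonant term in \eqref{radiator} is the real or
imaginary part of
\begin{equation}\label{fold}
\langle F\rangle_h=\int_0^X\!dx\,\beta x^{\beta-1}h(x)\,
F\big(s(1-x)\big) \;,
\end{equation}
with a real, continuously differentiable weight $h$.

The form of the answer is easy to anticipate from \eqref{Fq}. For small
$x$ one has $q(s(1-x))\simeq q(s)\,e^{-ix/\delta}$, while
\begin{equation}\label{Mellin}
\int_0^\infty\!dx\,\beta x^{\beta-1}e^{-ijx/\delta}
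=\Gamma(1+\beta)\,e^{-i\pi\beta/2}\,\delta^\beta j^{-\beta} \;.
\end{equation}
So the geometric series $\sum_j q^j$ turns into the polylogarithm
$\Li_\beta(q)=\sum_{j\geqslant1}q^j/j^\beta$. This argument is not a
proof, since about $1/\varepsilon$ terms of the series matter, and both
$|q|$ and the phase velocity vary along the tower. These points are
dealt with in Appendix~A, where the following is proved.

\emph{Let $0<\beta<1$ and $\delta\ll X\leqslant1/2$, and let
$|\omega|\leqslant1/2$ in the integration region. Then}
\begin{equation}\label{main}
\boxed{\;
\langle F\rangle_h=\langle\bar F\rangle_h
+\frac{2iKh(0)}{1-\omega^2}\,\Gamma(1+\beta)\,
e^{-i\pi\beta/2}\,\delta^\beta\,\Li_\beta(q)+\mathcal{R} \;,}
\end{equation}
\emph{where $\omega$ and $q$ are taken at the nominal energy, and}
\begin{align}\label{errors}
K&=1+\mathrm{O}(\delta) \;, &
\IM K&=\mathrm{O}(\varepsilon\delta) \;, \nonumber\\
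\mathcal{R}&=\mathrm{O}\big(\delta X^{\beta-1}\ln(1/\varepsilon)\big)\;,
& \IM\mathcal{R}&=\mathrm{O}(\delta X^{\beta-1}) \;.
\end{align}
The implied constants depend only on $\beta$ and on bounds for $|h|$,
$|h'|$ and $|\ln(s/\mu^2)|$. They do not depend on how narrow the
resonances are, or on how close $\sqrt{s}$ is to one of them.

The first term in \eqref{main} is independent of $\kappa$. The second
oscillates with the period $\pi\kappa$ in $\sqrt{s}$. It is suppressed
only by $\delta^\beta$, which is about $0.4$ for $\kappa=1$ GeV at
$\sqrt{s}=1$ TeV. As a check, take $q=|q|$ and $\varepsilon\to0$, where
$\Li_\beta(q)\simeq\Gamma(1-\beta)(2\varepsilon)^{\beta-1}$. The peak
value $\IM F=1/\varepsilon$ is then multiplied by
$h(0)(\Gamma_n/m_n)^\beta(\pi\beta/2)/\sin(\pi\beta/2)$. This is the
known radiative reduction of an isolated resonance~\cite{Cahn}.

Let us now find the minimum of the signal. Write $q=|q|e^{2\pi ia}$ with
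$0<a\leqslant1$. Then $a$ is the distance from the nearest lower
resonance in units of the spacing. The Hurwitz formula~\cite{DLMF},
\begin{equation}\label{Hurwitz}
\zeta(1-\beta,a)=\frac{2\Gamma(\beta)}{(2\pi)^\beta}
\sum_{j=1}^\infty\frac{\cos(2\pi ja-\pi\beta/2)}{j^\beta} \;,
\qquad 0<a<1 \;,
\end{equation}
is the Fourier series of an integrable function of $a$. Multiplying its
$j$-th term by $|q|^j$ is the same as convolving it with the Poisson
kernel $P(b)=(1-|q|^2)/\big|1-|q|e^{2\pi ib}\big|^2$. Therefore,
\begin{equation}\label{Poisson}
2\Gamma(1+\beta)\,\RE\big[e^{-i\pi\beta/2}\Li_\beta(q)\big]
=\beta(2\pi)^\beta\int_0^1\!da'\,P(a-a')\,\zeta(1-\beta,a') \;.
\end{equation}
The kernel is positive and has unit integral. Moreover,
$\partial_a\zeta(1-\beta,a)=-(1-\beta)\,\zeta(2-\beta,a)<0$. So the
integral in \eqref{Poisson} is not less than
$\zeta(1-\beta,1)=\zeta(1-\beta)$, which is negative.

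In \eqref{main} the factor $K/(1-\omega^2)$ equals a real number
$1+\mathrm{O}(\delta)$ plus
$\mathrm{O}(\varepsilon^2+\varepsilon\delta)$. We also have
$|\Li_\beta(q)|\leqslant\Li_\beta(|q|)=\mathrm{O}(\varepsilon^{\beta-1})$.
Taking the imaginary part of \eqref{main}, we conclude that for
$h(0)\geqslant0$ and \emph{for any position of the resonances}
\begin{equation}\label{floor}
\boxed{\;
\IM\langle F\rangle_h\geqslant\IM\langle\bar F\rangle_h
-h(0)\,\beta\,|\zeta(1-\beta)|
\Big(\frac{2\pi\kappa}{\sqrt{s}}\Big)^{\!\beta} ,}
\end{equation}
up to terms $\mathrm{O}(\varepsilon^{1+\beta})$ and
$\mathrm{O}(\delta X^{\beta-1})$. The bound is sharp. Indeed, as
$\varepsilon\to0$ at fixed $a<1$, the kernel becomes a delta function,
and up to corrections of order $\delta$
\begin{equation}\label{narrow}
\IM\langle F\rangle_h\to N_h+h(0)\,\beta\,(2\pi\delta)^\beta\,
\zeta(1-\beta,a) \;, \qquad N_h=\int_0^X\!dx\,\beta x^{\beta-1}h \;.
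\end{equation}
Equality in \eqref{floor} is approached as $a\to1$, that is, just below
a resonance. Since \eqref{floor} holds at each collision energy, it can
be integrated against any beam energy spread or beamstrahlung spectrum.

The numbers that follow are direct evaluations of these formulas. We
take $\sqrt{s}=1$ TeV, so that $\beta=0.130$ and
$\beta|\zeta(1-\beta)|=0.926$, and we choose $X=0.3$. For the total
dimuon rate, $\Delta\sigma_{\mathrm{obs}}=\sigma_0R$ with
$R=\IM\langle F\rangle_h$ and
\begin{equation}
h(x)=\Big(1+\frac{3\beta}{4}-x+\frac{x^2}{2}\Big)\sqrt{1-x} \;,
\end{equation}
which gives $h(0)=1.098$ and $N_h=0.897$. With $\alpha(s)=1/128$ and
$s_W^2=0.231$, the SM cross section is 113 fb at the Born level and 106
fb after the convolution. For 8 ab$^{-1}$ at the nominal energy, an
excess of $1.96$ statistical standard deviations is $0.226$ fb. The
resulting values of $R$ and the reach in $\Mb$ are given in
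Table~\ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccc}
\hline
$\kappa$ & $(2\pi\delta)^\beta$ & mean $R$ & $R$ at $a=1/2$ &
minimal $R$ & reach in $\Mb$ \\
\hline
100 MeV & 0.383 & 0.90 & 0.57 & 0.51 & 10.5 TeV \\
1 GeV   & 0.517 & 0.90 & 0.46 & 0.37 & 9.5 TeV \\
\hline
\end{tabular}
\caption{The dimuon excess in units of $\sigma_0$ for
$\varepsilon\ll1$. The reach corresponds to the least favorable
position of the resonances. It assumes full acceptance and statistical
errors only. The mean value of $R$ would give 12.7 TeV.}
\label{tab}
\end{center}
\end{table}

The contrast with the fixed-energy formula is large. Midway between two
resonances, Eq.~\eqref{BW} gives
$\Delta\sigma=\sigma_0\varepsilon|F_{\mathrm{BW}}|^2
\simeq\sigma_0\varepsilon^3$. At a typical phase, $|\tan A|=1$, it gives
$\sigma_0\varepsilon\propto\Mb^{-6}$, and the same counting experiment
would reach only 2.2 TeV. By \eqref{floor}, the observed excess is
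\emph{at least of order $\Mb^{-3}$ at every energy}. For $\Mb=10$ TeV
and $\kappa=1$ GeV its minimum is $0.37\,\sigma_0$, which is
$8\times10^3$ times $\sigma_0\varepsilon$.

The predictions of Ref.~\cite{K06} change as well. Take
$(2\pi)^{1/3}\Mb=1.8$ TeV and $\kappa\simeq1$ GeV, as was done there, so
that $\varepsilon=0.051$, and put $\mu=\sqrt{s}$. Without ISR, the
excess swings between zero and $20\,\sigma_0$ under small changes of
$\kappa$. With ISR, Eq.~\eqref{main} gives about $7\,\sigma_0$ on a
resonance, and the right-hand side of \eqref{floor} gives about
$0.3\,\sigma_0$.

Finally, let $\sqrt{s}$ have a Gaussian spread $\Delta\ll\sqrt{s}$.
Across it, the relative change of $\omega$ and the departure of $A$ from
linearity are $\mathrm{O}(\Delta/\sqrt{s})$. If both are neglected,
averaging \eqref{main} amounts to the replacement
\begin{equation}\label{spread}
\Li_\beta(q)\to\sum_{j=1}^\infty\frac{q^j}{j^\beta}\,
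e^{-2j^2\Delta^2/\kappa^2} \;.
\end{equation}
For $\varepsilon\ll1$, the first harmonic modulates the dimuon excess
with the relative amplitude
$2\Gamma(1+\beta)h(0)\delta^\beta e^{-2\Delta^2/\kappa^2}/N_h$. For
$\Delta=0.5$ GeV this is $0.57$ at $\kappa=1$ GeV, and it is negligible
at $\kappa=100$ MeV. An energy scan is therefore sensitive to the
curvature when $\kappa\gtrsim\Delta$.

\section{Conclusions and discussions}

We have obtained the Bhabha and dimuon cross sections in the RS model
with a small curvature with the KK mixing and ISR taken into account.
The amplitude \eqref{F} is unitary, unlike the BW sum. Because of this,
the cross sections \eqref{dsigma} depend on the resonances through one
linear average, which is given in closed form by \eqref{main}.
Eq.~\eqref{spread} connects the sharp-beam case of Ref.~\cite{K06} with
the broad-beam case of Ref.~\cite{FGGLS}.

The main physical consequence is the bound \eqref{floor}. A run at one
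fixed energy cannot miss the tower by falling between two resonances.
For $\kappa\leqslant1$ GeV at $\sqrt{s}=1$ TeV, the least favorable
position of the resonances lowers the reach in $\Mb$ by at most about a
quarter. A limit can thus be set without knowing $\kappa$ precisely and
without assuming that the beams average over the resonances.

The reach in Table~\ref{tab} is an idealized estimate, since it requires
the SM rate to be known to $0.1\%$. It is comparable to the LHC limits
of order 10 TeV quoted in Ref.~\cite{IJ} for $\kappa\gtrsim1$ GeV, and
we do not claim that dimuons are the best channel. The resonant term of
any other two-body SM final state has the same line shape, scaled by its
branching ratio. Our error estimates concern the sum over the tower.
They do not cover the SM corrections omitted in \eqref{radiator}, nor a
stabilizing sector that opens new decay modes. The statements of
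Section~\ref{sec:amplitude} about $\varepsilon\gtrsim1$ hold in the
limit of many brane species, and unknown ultraviolet physics may compete
there.

Only the smoothness of the phase $A$ was used in deriving \eqref{main}.
The results therefore extend to a flat extra dimension and to the linear
dilaton background, as shown in Appendix~B.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix A}

Here we prove Eqs.~\eqref{main} and \eqref{errors}. Let $E=\sqrt{s}$ and
$E'=E\sqrt{1-x}$, and write $q(E')=\rho\,e^{i\psi}$. By \eqref{F},
$\omega$, $E'd\omega/dE'$ and $E'^2d^2\omega/dE'^2$ are all
$\mathrm{O}(\varepsilon)$. Since $|\omega|\leqslant1/2$ and
$1-\rho^2=4\,\RE\omega/|1+\omega|^2$, we have $\rho\geqslant1/3$, and
$1-\rho$ is bounded above and below by constant multiples of
$\varepsilon$. The phase is $\psi=2A+\pi+\arg[(1-\omega)/(1+\omega)]$,
so \eqref{phase} gives
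\begin{equation}\label{psi}
\frac{d\psi}{dE'}=\frac{2}{\kappa}\big[1+\mathrm{O}(\delta)\big] \;,
\qquad
\frac{d^2\psi}{dE'^2}=\mathrm{O}\Big(\frac{\delta}{\kappa^2}\Big) \;.
\end{equation}
We can therefore use $v=\psi(E)-\psi(E')$ as the integration variable.
It runs from 0 to a value $V$ of order $X/\delta$. With a dot denoting
$d/dv$,
\begin{equation}\label{dots}
\dot x=\delta\sqrt{1-x}\,[1+\mathrm{O}(\delta)] \;, \quad
\ddot x=\mathrm{O}(\delta^2) \;, \quad
\dot\rho=\mathrm{O}(\varepsilon\delta) \;, \quad
\ddot\rho=\mathrm{O}(\varepsilon\delta^2) \;.
\end{equation}
The ratio $x/v=\int_0^1\dot x(\lambda v)\,d\lambda$ is of order
$\delta$, and its derivative is $\mathrm{O}(\delta^2)$.

The resonances are now absorbed into a logarithm. Define
\begin{equation}
\Phi(v)=-\ln[1-q(v)] \;, \qquad \Phi_0(v)=-\ln[1-q(0)e^{-iv}] \;.
\end{equation}
Both functions are $\mathrm{O}(L)$ with $L=\ln(1/\varepsilon)$, and
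their imaginary parts lie between $-\pi/2$ and $\pi/2$. From
$\dot q/q=-i+\dot\rho/\rho$ we get the identity
$q/(1-q)=i\dot\Phi/(1+i\dot\rho/\rho)$. Then \eqref{Fq} gives, with no
approximation,
\begin{align}
\langle F\rangle_h-\langle\bar F\rangle_h
&=i\beta\int_0^V\!dv\,v^{\beta-1}H\,\dot\Phi \;, \label{exact}\\
H&=\Big(\frac{x}{v}\Big)^{\beta-1}\frac{\dot x\,h(x)}{1+i\dot\rho/\rho}
\;\frac{2i}{1-\omega^2} \;.
\end{align}
By \eqref{dots}, $H=\mathrm{O}(\delta^\beta)$ and
$\dot H=\mathrm{O}(\delta^{1+\beta})$. The real parts of $H$ and
$\dot H$ obey the same bounds with an extra factor $\varepsilon$. At the
endpoint,
\begin{equation}
H(0)=\frac{2iKh(0)\,\delta^\beta}{1-\omega^2} \;, \qquad
K=\frac{(\dot x/\delta)^\beta}{1+i\dot\rho/\rho}\bigg|_{v=0} \;,
\end{equation}
and $K$ satisfies \eqref{errors}.

The right-hand side of \eqref{exact} equals
\begin{equation}\label{split}
i\beta H(0)\int_0^\infty\!dv\,v^{\beta-1}\dot\Phi_0
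+\mathcal{R}_1+\mathcal{R}_2+\mathcal{R}_3 \;,
\end{equation}
where
\begin{align}
\mathcal{R}_1&=i\beta\int_0^V\!dv\,f\,\dot\Phi \;, \qquad
f=v^{\beta-1}[H(v)-H(0)] \;, \\
\mathcal{R}_2&=i\beta H(0)\int_0^V\!dv\,v^{\beta-1}
(\dot\Phi-\dot\Phi_0) \;, \\
\mathcal{R}_3&=-i\beta H(0)\int_V^\infty\!dv\,v^{\beta-1}\dot\Phi_0 \;.
\end{align}
In the first term of \eqref{split},
$i\dot\Phi_0=\sum_{j\geqslant1}q(0)^je^{-ijv}$. This series converges
uniformly, and $|\int_W^\infty v^{\beta-1}e^{-ijv}dv|\leqslant
2W^{\beta-1}/j$ for any $W>0$. It can thus be integrated term by term,
and \eqref{Mellin} yields the polylogarithm in \eqref{main}.

Each remainder is integrated by parts once. In $\mathcal{R}_1$ we have
$f=\mathrm{O}(\delta^{1+\beta}v^\beta)$ and
$\dot f=\mathrm{O}(\delta^{1+\beta}v^{\beta-1})$, so that
\begin{equation}
\mathcal{R}_1=\mathrm{O}(\delta^{1+\beta}V^\beta L)
=\mathrm{O}(\delta X^\beta L) \;.
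\end{equation}
In $\mathcal{R}_2$, the numbers $q(v)$ and $q(0)e^{-iv}$ have the same
phase. Since $|\partial_\rho\ln(1-\rho e^{i\psi})|\leqslant1/(1-\rho)$,
\begin{equation}
|\Phi-\Phi_0|\leqslant\int_0^v\!dv'\,\frac{|\dot\rho|}{1-\rho}
=\mathrm{O}(\delta v) \;.
\end{equation}
The boundary term at $v=0$ vanishes, and
$\mathcal{R}_2=\mathrm{O}(\delta^{1+\beta}V^\beta)
=\mathrm{O}(\delta X^\beta)$. Lastly,
\begin{equation}
|\mathcal{R}_3|\leqslant2\beta|H(0)|\,V^{\beta-1}\sup|\Phi_0|
=\mathrm{O}(\delta X^{\beta-1}L) \;.
\end{equation}
The sum of the three is the stated bound on $\mathcal{R}$.

In $\IM\mathcal{R}_1$ and $\IM\mathcal{R}_3$, the real parts of $\Phi$
and $\Phi_0$ are multiplied only by $\RE H$ or $\RE\dot H$. The factor
$L$ is therefore replaced by $1+\varepsilon L=\mathrm{O}(1)$. This gives
the bound on $\IM\mathcal{R}$ and completes the proof.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

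\section*{Appendix B}

If the couplings $1/\Lambda_n$ depend on $n$, the self-energy matrix is
$\Sigma/(\Lambda_n\Lambda_{n'})$. It still has rank one, and
\eqref{Dyson} holds with
$\mathcal{S}_0=\sum_n\Lambda_n^{-2}/(s-m_n^2)$. Only the phase $A$
changes.

For a flat orbifold of radius $R_c$, one has $m_n=n/R_c$ and
$\Lambda_n^2=\pi R_c\Mb^3$, while the zero mode enters with half the
weight~\cite{GPS}. The partial fraction expansion of the cotangent gives
\begin{equation}
\mathcal{S}_0=\frac{\cot(\pi R_c\sqrt{s})}{2\Mb^3\sqrt{s}} \;, \qquad
A=\pi R_c\sqrt{s}+\frac{\pi}{2} \;.
\end{equation}
So \eqref{psi} holds with $\kappa=1/(\pi R_c)$, and so do \eqref{mean},
\eqref{main} and \eqref{floor}.

In the linear dilaton model~\cite{GKMTU}, $m_n^2=k^2+p_n^2$ with
$p_n=n/R_c$, and $\Lambda_n^2=\pi R_c\Mb^3\,m_n^2/p_n^2$. Put
$p^2=s-k^2$. The identity
\begin{equation}
\frac{s\,p_n^2}{m_n^2(s-m_n^2)}
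=\frac{p^2}{p^2-p_n^2}-\frac{k^2}{k^2+p_n^2}
\end{equation}
allows one to sum over $n\geqslant1$, with the result
\begin{equation}
\tan A=\frac{\tilde k-p\cot(\pi R_cp)}{\sqrt{s}} \;, \qquad
\tilde k=k\coth(\pi R_ck) \;.
\end{equation}
For $\tilde k\ll\sqrt{s}$, the phase $A$ differs from
$\pi R_cp+\pi/2$ by a smooth periodic function of $\pi R_cp$ with a
slowly varying amplitude of order $\tilde k/\sqrt{s}$. Then \eqref{psi}
holds with $\kappa=1/(\pi R_c)$ and with $\tilde k/\sqrt{s}$ in place of
$\delta$. To the extent that bulk decays can be neglected,
Eqs.~\eqref{main} and \eqref{floor} remain valid, with the same
replacement made in their error terms only.

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

\section*{Appendix C}

For a massless radion $\phi$, the width of $G^{(n)}\to G^{(n')}\phi$ is
(see Refs.~\cite{GV,Chivukula})
\begin{equation}\label{radion}
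\Gamma_{nn'}=\frac{B_{nn'}^2\,(m_n^2-m_{n'}^2)}
{480\pi\Lambda_\pi^2\,m_n^3}\,(76+22w+w^2) \;, \qquad
w=\frac{(m_n^2+m_{n'}^2)^2}{m_n^2\,m_{n'}^2} \;.
\end{equation}
The overlap of the radion profile with the derivatives of the two
graviton profiles is
\begin{equation}
B_{nn'}=\frac{2m_nm_{n'}}{J_2(x_n)J_2(x_{n'})}
\int_0^1\!d\xi\,\xi^3J_1(x_n\xi)J_1(x_{n'}\xi)
=\frac{8\kappa^2x_n^2x_{n'}^2}{(x_n^2-x_{n'}^2)^2} \;.
\end{equation}
To obtain the last equality, start from Lommel's integral
\begin{equation}
\int_0^1\!d\xi\,\xi J_1(z\xi)J_1(x_{n'}\xi)
=\frac{x_{n'}J_1'(x_{n'})J_1(z)}{z^2-x_{n'}^2} \;,
\end{equation}
apply the operator $-(\partial_z^2+z^{-1}\partial_z-z^{-2})$, and set
$z=x_n$.

Let $n'=n-j$. At fixed $j$ and $n\to\infty$, one has
$x_n-x_{n'}\to\pi j$ and $w\to4$. Hence
$\Gamma_{nn'}\Lambda_\pi^2/(\kappa m_n^2)\to3/(\pi^4j^3)$. For all $n$
and $j$,
\begin{equation}
x_n^4x_{n'}^4(76+22w+w^2)\leqslant180\,x_n^8 \;, \qquad
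x_n^2-x_{n'}^2\geqslant\pi j\,x_n \;,
\end{equation}
since the zeros of $J_1$ are more than $\pi$ apart. So each term is at
most eight times its limit, and by dominated convergence
\begin{equation}
\frac{1}{\Gamma_n}\sum_{n'=1}^{n-1}\Gamma_{nn'}
\simeq\frac{3\zeta(3)}{\pi^4\eta}\,\frac{\kappa}{m_n}
\simeq0.39\,\frac{\kappa}{m_n} \;, \qquad n\to\infty \;.
\end{equation}
This is about $4\times10^{-4}$ for $\kappa=1$ GeV and $m_n=1$ TeV.

\end{document}
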